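\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\DD}{{\rm D}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\par\noindent{\LARGE\bf
Symmetries of dispersionless Nizhnik equation\\ from its characteristic cubic
\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short proof of the theorem of Boyko, Popovych and Vinnichenko
describing all point and contact symmetries of the real dispersionless Nizhnik equation.
The symbol of this equation is a cubic with a node.
Its invariance determines the symmetries up to one superfluous function of time,
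which is removed by differentiating a two-form.
The proof needs no Lie invariance algebra, no megaideals and no computer algebra.
The same method gives the point symmetries of the nonlinear Lax representation.
We obtain the Lie invariance algebra as a corollary and use its grading
to shorten the classification of the subalgebras that define the Lie reductions of the equation.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Invariant solutions of a differential equation are naturally listed up to all its point symmetries,
including the discrete ones.
A classification of Lie reductions therefore rests on a description of the whole point-symmetry pseudogroup.
Vinnichenko, Boyko and Popovych~\cite{VBP} carried out such a classification for the real dispersionless Nizhnik equation
\begin{gather}\label{eq:dN}
F:=u_{txy}-(u_{xx}u_{xy})_x-(u_{xy}u_{yy})_y=0.
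\end{gather}
They also used its nonlinear Lax representation, which goes back to Pavlov~\cite{Pavlov},
\begin{gather}\label{eq:Lax}
L_1:=u_{xy}+v_xv_y=0,\quad
L_2:=v_t-\tfrac13(v_x^3+v_y^3)-u_{xx}v_x-u_{yy}v_y=0.
\end{gather}
(In~\cite{VBP} this system is solved for $v_t$ and~$v_y$ on the dense set $v_x\ne0$.)
The two theorems of~\cite{VBP}, Theorems~1 and~3 there,
describe the point-symmetry pseudogroups~$G$ and~$G_{\rm L}$ of~\eqref{eq:dN} and~\eqref{eq:Lax}.
The first of them underlies the rest of that paper.

The infinitesimal symmetries of~\eqref{eq:dN} were found by Morozov and Chang~\cite{MC}.
Both theorems were first proved in~\cite{BPV}
by a version~\cite{MP} of Hydon's algebraic method~\cite{Hydon}.
The proof for~$G$ starts from the maximal Lie invariance algebra~$\mathfrak g$,
which is computed there with computer-algebra packages.
One then finds the radical of~$\mathfrak g$, constructs six megaideals
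and solves the constraints on the pushforwards of at least nine vector fields.
Contact symmetries and the system~\eqref{eq:Lax} each require a further invariance algebra and a further argument.
The recent treatment of other Nizhnik models in~\cite{VBP26} follows the same method.

In the present paper we read the symmetries off the symbol of the equation.
The results are those of~\cite{BPV,VBP}, and only the proofs are new.
The contact invariance of the symbol is classical, see, e.g., \cite[Section~2]{FK},
and restricting transformations by means of highest-order terms is a standard part of the direct method~\cite{KS}.
Singular cubics are also known to occur as dispersion relations of other dispersionless systems~\cite[Proposition~1]{HN}.
Our observation is that for~\eqref{eq:dN} the node of the cubic separates the independent variables,
and its coefficients then give the transformation law for $u_{xx}$, $u_{xy}$ and~$u_{yy}$.
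Under this law, the conserved current visible in~\eqref{eq:dN} is merely multiplied by a function of~$t$.

Section~\ref{sec:Symbols} recalls, with proof, how symbols transform.
The main theorem is proved in Section~\ref{sec:G}, for point and contact transformations at once.
That proof does not depend on the later sections.
We find~$G_{\rm L}$ in Section~\ref{sec:Lax} and~$\mathfrak g$ in Section~\ref{sec:Algebra}.
In Section~\ref{sec:Subalgebras} we derive the lists of subalgebras from \cite[Lemmas~5 and~6]{VBP},
which classify the Lie reductions of~\eqref{eq:dN} of codimensions one and two.
The analysis and integration of the reduced equations are not revisited.

\section{Transformation of symbols}\label{sec:Symbols}

All objects are real and smooth, and all statements are local.
Write $z=(t,x,y)$, and let $w$ stand for $u$ or $(u,v)$.
Let $\Phi\colon(z,w)\mapsto(\tilde z,\tilde w)$ be a point transformation or, for $w=u$, a contact transformation,
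whose components may also depend on first derivatives.
The prolongations of~$\Phi$ to the jet spaces~${\rm J}^r$ are local diffeomorphisms,
defined where the matrix $K=(\DD_i\tilde z^j)$ of total derivatives is invertible.
This holds for generic jets over each point of the domain of~$\Phi$, and we always work near such a jet.
With summation over repeated indices, the contact condition reads
\begin{gather}\label{eq:Contact}
\dd\tilde w-\tilde w_j\,\dd\tilde z^j=M(\dd w-w_i\,\dd z^i),\quad\mbox{where}\quad
M=\frac{\p\tilde w}{\p w}-\tilde w_j\frac{\p\tilde z^j}{\p w}
\end{gather}
is an invertible matrix (a nonzero scalar if $w=u$).

The equation~\eqref{eq:dN} defines a submanifold $\mathcal E\subset{\rm J}^3$,
and the system~\eqref{eq:Lax} defines a submanifold $\mathcal E_{\rm L}\subset{\rm J}^2$.
A \emph{symmetry} is a transformation whose prolongation maps the relevant submanifold into itself.%
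\footnote{%
This is equivalent to mapping solutions to solutions, because jets of solutions are dense in both submanifolds.
Indeed, near any given point of them, take $s=\zeta t+x+y$ with a large constant~$\zeta$ as a new variable instead of~$t$.
Then \eqref{eq:dN} can be solved for~$u_{sss}$ and \eqref{eq:Lax} for $(u_{ss},v_s)$,
and the Cauchy--Kovalevskaya theorem applies, with Cauchy data taken from the Taylor polynomials of the given jet.
For~\eqref{eq:Lax}, to obtain the prescribed second derivatives of~$v$,
first choose the third derivatives of~$u$ so that $\DD_iL_1=\DD_iL_2=0$.
These six linear equations are independent when $v_xv_y\ne0$, since the quadrics $\xi\eta$ and $v_x\xi^2+v_y\eta^2$ are then coprime.}

Let $\theta=(\zeta,\xi,\eta)$ be a covector, and let $m$ be a vector with as many components as~$w$.
We denote by $m\theta^r$ the tangent vector to~${\rm J}^r$
whose $w_{i_1\dots i_r}$-components are $m\theta_{i_1}\cdots\theta_{i_r}$ and whose other components vanish.

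\begin{lemma}\label{lem:Symbol}
For $r\geqslant2$, the prolongation of~$\Phi$ maps $m\theta^r$ to $(Mm)\tilde\theta^r$, where $\theta=K\tilde\theta$.
\end{lemma}

\begin{proof}
Let $f$ have the given jet at~$z_0$, and put $g=m\big(\theta\cdot(z-z_0)\big)^r/r!$.
The $r$-jets of $f+\varepsilon g$ at~$z_0$ form a curve with velocity~$m\theta^r$.
Its image consists of the $r$-jets of the transformed functions $\tilde f(\tilde z,\varepsilon)$
at a point~$\tilde z_0$, which does not depend on~$\varepsilon$ since $r\geqslant2$.
On this family of functions, \eqref{eq:Contact} becomes $\tilde f_\varepsilon=Mg$.
As $\theta\cdot(z-z_0)=\tilde\theta\cdot(\tilde z-\tilde z_0)+O(|\tilde z-\tilde z_0|^2)$ at $\varepsilon=0$,
the $r$-jet of~$\tilde f_\varepsilon$ there is $(Mm)\tilde\theta^r$.
\end{proof}

\section{Point- and contact-symmetry pseudogroups}\label{sec:G}

Let $\mathscr J$ denote the permutation of~$x$ and~$y$. It evidently preserves both~\eqref{eq:dN} and~\eqref{eq:Lax}.

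\begin{theorem}[{\cite{BPV}, \cite[Theorem~1]{VBP}}]\label{thm:G}
A point or contact transformation is a symmetry of the equation~\eqref{eq:dN} if and only if,
possibly after composition with~$\mathscr J$, it has the form
\begin{gather}\label{eq:G}
\begin{split}
&\tilde t=T(t),\quad \tilde x=CT_t^{1/3}x+X^0(t),\quad \tilde y=CT_t^{1/3}y+Y^0(t),\\
&\tilde u=C^3u-\frac{C^3T_{tt}}{18T_t}(x^3+y^3)-\frac{C^2}{2T_t^{1/3}}(X^0_tx^2+Y^0_ty^2)+W^1(t)x+W^2(t)y+W^0(t)
\end{split}
\end{gather}
for a constant $C\ne0$ and smooth functions $T$, $X^0$, $Y^0$, $W^0$, $W^1$, $W^2$ of~$t$ with $T_t\ne0$.
\end{theorem}

\begin{proof}
Let $\Phi\colon(\tilde t,\tilde x,\tilde y,\tilde u)=(T,X,Y,U)$ be a contact symmetry; this includes point symmetries.
The symbol of~\eqref{eq:dN} is the cubic form
\[
S(\theta):=\dd F(\theta^3)=\zeta\xi\eta-u_{xx}\xi^2\eta-u_{yy}\xi\eta^2-u_{xy}(\xi^3+\eta^3).
\]
A tilde marks the same expression in the transformed variables.
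At points of the hypersurface~$\mathcal E$, the differential $\dd\tilde F$ is a nonzero multiple of~$\dd F$.
Hence Lemma~\ref{lem:Symbol} gives
\begin{gather}\label{eq:S}
S(K\tilde\theta)=c\,\tilde S(\tilde\theta)\quad\mbox{for all }\tilde\theta,
\end{gather}
with a factor $c\ne0$ depending on the jet.
The equation~\eqref{eq:dN} does not constrain 2-jets, so \eqref{eq:S} is an identity on an open subset of~${\rm J}^2$.

\medskip\noindent\emph{1. The node.}
The point $(1:0:0)$ is always a singular point of the projective curve $S=0$.
If $u_{xy}\ne0$, it is the only one, since $S_\zeta=S=0$ gives $\xi\eta=\xi^3+\eta^3=0$.
By~\eqref{eq:S}, $K$ takes the singular point $(1:0:0)$ of~$\tilde S$ to a singular point $(\DD_tT:\DD_xT:\DD_yT)$ of~$S$.
Thus $\DD_xT=\DD_yT=0$ for $u_{xy}\ne0$, and by continuity everywhere.

The components $\xi$ and~$\eta$ of $\theta=K\tilde\theta$ therefore do not involve~$\tilde\zeta$,
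and the coefficients of~$\tilde\zeta$ in~\eqref{eq:S} give $(\DD_tT)\xi\eta=c\,\tilde\xi\tilde\eta$.
After composing $\Phi$ with~$\mathscr J$ if necessary,
$\xi$ is a multiple of~$\tilde\xi$ and $\eta$ is a multiple of~$\tilde\eta$, that is,
\begin{gather}\label{eq:Separation}
\DD_xT=\DD_yT=\DD_yX=\DD_xY=0.
\end{gather}
If a function $f$ on~${\rm J}^1$ satisfies
$\DD_yf=f_y+u_yf_u+u_{ty}f_{u_t}+u_{xy}f_{u_x}+u_{yy}f_{u_y}=0$ identically, then $f=f(t,x)$,
and similarly for~$\DD_x$.
Hence $T=T(t)$, $X=X(t,x)$ and $Y=Y(t,y)$.
By~\eqref{eq:Contact}, $U$ does not depend on derivatives of~$u$ either, so $\Phi$ is a point transformation.

\medskip\noindent\emph{2. The coefficients.}
Now $K\tilde\theta=(T_t\tilde\zeta+X_t\tilde\xi+Y_t\tilde\eta,\,X_x\tilde\xi,\,Y_y\tilde\eta)$ and $c=T_tX_xY_y$.
Since $\tilde\xi^3$ and~$\tilde\eta^3$ have equal coefficients in~$\tilde S$, we get $X_x^3=Y_y^3$.
Thus $X_x=Y_y$ is a function $a\ne0$ of~$t$ alone,
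\begin{gather}\label{eq:XY}
T=T(t),\quad X=a(t)x+X^0(t),\quad Y=a(t)y+Y^0(t).
\end{gather}
The coefficients of $\tilde\xi^2\tilde\eta$, $\tilde\xi^3$ and $\tilde\xi\tilde\eta^2$ in~\eqref{eq:S} give
\begin{gather}\label{eq:Hessian}
T_t\tilde u_{\tilde x\tilde x}=au_{xx}-X_t,\quad
T_t\tilde u_{\tilde x\tilde y}=au_{xy},\quad
T_t\tilde u_{\tilde y\tilde y}=au_{yy}-Y_t.
\end{gather}
Put $k(t):=a^3/T_t$. As $\DD_x=a\DD_{\tilde x}$ and $\DD_y=a\DD_{\tilde y}$, the relations~\eqref{eq:Hessian} say that
the operators $\DD_x^2$, $\DD_x\DD_y$ and $\DD_y^2$ send $U-ku$ to $-a^2X_t/T_t$, $0$ and $-a^2Y_t/T_t$, respectively.
The coefficient of~$u_{xy}$ in the middle relation shows that $U-ku$ does not depend on~$u$.
Therefore, \eqref{eq:Hessian} is equivalent to
\begin{gather}\label{eq:U}
U=ku-\frac{a^2a_t}{6T_t}(x^3+y^3)-\frac{a^2}{2T_t}(X^0_tx^2+Y^0_ty^2)+W^1(t)x+W^2(t)y+W^0(t).
\end{gather}

\noindent\emph{3. The conservation law.}
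It remains to decide which transformations of the form \eqref{eq:XY}, \eqref{eq:U} are symmetries.
For any function $u(t,x,y)$, the two-form
\[
\Omega:=u_{xy}\,(\dd x+u_{xx}\dd t)\wedge(\dd y+u_{yy}\dd t)
\quad\mbox{satisfies}\quad
\dd\Omega=F\,\dd t\wedge\dd x\wedge\dd y.
\]
By~\eqref{eq:Hessian}, we have $\dd\tilde x+\tilde u_{\tilde x\tilde x}\dd\tilde t=a(\dd x+u_{xx}\dd t)$,
the same with~$y$ in place of~$x$, and $\tilde u_{\tilde x\tilde y}=au_{xy}/T_t$.
Hence $\tilde\Omega=k\Omega$. The exterior derivative of this equality is
\[
a^2T_t\tilde F=kF+k_tu_{xy}.
\]
So the transformation is a symmetry if and only if $k$ is constant.
Writing $k=C^3$, we get $a=CT_t^{1/3}$, which turns \eqref{eq:XY} and~\eqref{eq:U} into~\eqref{eq:G}.
\end{proof}

\section{Point-symmetry pseudogroup of nonlinear Lax representation}\label{sec:Lax}

\begin{theorem}[{\cite{BPV}, \cite[Theorem~3]{VBP}}]\label{thm:Lax}
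A point transformation is a symmetry of the system~\eqref{eq:Lax} if and only if,
possibly after composition with~$\mathscr J$, it is given by~\eqref{eq:G} with $C=A^{2/3}$ and by $\tilde v=Av+B$,
where $A\ne0$ and $B$ are constants.
\end{theorem}

\begin{proof}
Let $(\tilde t,\tilde x,\tilde y,\tilde u,\tilde v)=(T,X,Y,U,V)$ be a symmetry.
The jet variables other than $u_{xy}$ and~$v_t$ are coordinates on~$\mathcal E_{\rm L}$, and so are their transformed counterparts.
On the vector $(m,n)\theta^2$, the differentials $\dd L_1$ and $\dd L_2$ take the values $m\xi\eta$ and $-m(v_x\xi^2+v_y\eta^2)$.
This vector is thus tangent to~$\mathcal E_{\rm L}$ for all~$\theta$ exactly when $m=0$.
By Lemma~\ref{lem:Symbol}, $M$ preserves the line $m=0$, i.e.,
$U_v-\tilde u_{\tilde t}T_v-\tilde u_{\tilde x}X_v-\tilde u_{\tilde y}Y_v=0$.
Splitting with respect to the derivatives of~$\tilde u$ shows that $T$, $X$, $Y$ and~$U$ do not depend on~$v$.

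On~$\mathcal E_{\rm L}$, the differential $\dd\tilde L_1$ is a linear combination of $\dd L_1$ and~$\dd L_2$.
Evaluating it on $(1,0)\theta^2$ gives $\tilde\xi\tilde\eta=c_1\xi\eta+c_2(v_x\xi^2+v_y\eta^2)$.
The matrix~$K$ does not involve $v_x$ or~$v_y$, so neither does the left-hand side, viewed as a form in~$\theta$.
Hence the last summand vanishes.
Up to~$\mathscr J$, we again obtain~\eqref{eq:Separation}, and so $T=T(t)$, $X=X(t,x)$, $Y=Y(t,y)$.

The equation $\tilde L_1=0$ now reads $\DD_x\DD_yU+(\DD_xV)(\DD_yV)=0$.
After the substitution $u_{xy}=-v_xv_y$, the coefficients of $v_xv_y$, $v_y$ and~$v_x$ give
$V_v^2=U_u\ne0$ and $V_x+u_xV_u=V_y+u_yV_u=0$.
Thus $V=A(t)v+B(t)$ with $A\ne0$, and the chain rule yields
\begin{align*}
T_t\tilde L_2-AL_2={}&A_tv+B_t
+\frac A3\Big(1-\frac{A^2T_t}{X_x^3}\Big)v_x^3+\frac A3\Big(1-\frac{A^2T_t}{Y_y^3}\Big)v_y^3\\
&+A\Big(u_{xx}-\frac{T_t\tilde u_{\tilde x\tilde x}+X_t}{X_x}\Big)v_x
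+A\Big(u_{yy}-\frac{T_t\tilde u_{\tilde y\tilde y}+Y_t}{Y_y}\Big)v_y.
\end{align*}
The right-hand side involves neither $u_{xy}$ nor~$v_t$, so it vanishes identically.
Splitting with respect to $v$, $v_x$ and~$v_y$ shows that $A$ and~$B$ are constant,
that \eqref{eq:XY} holds with $a^3=A^2T_t$, and that the outer relations in~\eqref{eq:Hessian} hold.
The middle one follows from $\tilde u_{\tilde x\tilde y}=-\tilde v_{\tilde x}\tilde v_{\tilde y}=A^2u_{xy}/a^2$.
Hence $U$ is given by~\eqref{eq:U} with $k=A^2$, as claimed.
Conversely, for these transformations \eqref{eq:Hessian} gives $a^2\tilde L_1=A^2L_1$ and $T_t\tilde L_2=AL_2$.
\end{proof}

\section{Structure of Lie invariance algebra}\label{sec:Algebra}

Lie-symmetry vector fields are exactly the velocities of curves of symmetries through the identity.
Differentiating~\eqref{eq:G} with respect to its parameters therefore gives the algebra of~\cite{MC}, including its maximality.

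\begin{corollary}
The maximal Lie invariance algebra of~\eqref{eq:dN} is
$\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak g_3$ with the subspaces
$\mathfrak g_0=\{D^t(\tau)+\lambda D^{\rm s}\}$, $\mathfrak g_1=\{P(\chi,\rho)\}$,
$\mathfrak g_2=\{R(\alpha,\beta)\}$ and $\mathfrak g_3=\{Z(\sigma)\}$, where
\begin{gather*}
D^t(\tau)=\tau\p_t+\tfrac13\tau_t(x\p_x+y\p_y)-\tfrac1{18}\tau_{tt}(x^3+y^3)\p_u,\quad
D^{\rm s}=x\p_x+y\p_y+3u\p_u,\\
P(\chi,\rho)=\chi\p_x+\rho\p_y-\tfrac12(\chi_tx^2+\rho_ty^2)\p_u,\quad
R(\alpha,\beta)=(\alpha x+\beta y)\p_u,\quad Z(\sigma)=\sigma\p_u,
\end{gather*}
$\lambda\in\mathbb R$, and the other parameters are smooth functions of~$t$.
\end{corollary}

Put $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak g_3$ and $H_\lambda=D^t(1)+\lambda D^{\rm s}$.
For $N\in\mathfrak n$, let $N'$ and $f\cdot N$ be the fields obtained
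by differentiating the parameter functions of~$N$ and by multiplying them by~$f(t)$, respectively.
The above decomposition is a grading. With $(h_1,h_2,h_3)=(\frac13,-\frac13,0)$, the nonzero brackets are
\begin{gather*}
[D^t(\tau),D^t(\hat\tau)]=D^t(\tau\hat\tau_t-\tau_t\hat\tau),\\
[D^t(\tau)+\lambda D^{\rm s},N]=\tau\cdot N'-(h_j\tau_t+j\lambda)\cdot N,\quad N\in\mathfrak g_j,\ j\geqslant1,\\
[P(\chi,\rho),P(\hat\chi,\hat\rho)]=R(\chi_t\hat\chi-\chi\hat\chi_t,\,\rho_t\hat\rho-\rho\hat\rho_t),\quad
[P(\chi,\rho),R(\alpha,\beta)]=Z(\chi\alpha+\rho\beta).
\end{gather*}

Let $G_0$ be generated by~$\mathscr J$ and the transformations~\eqref{eq:G} with $X^0=Y^0=W^0=W^1=W^2=0$.
It fixes~$D^{\rm s}$ and thus preserves the grading.
The permutation~$\mathscr J$ interchanges the two arguments of~$P$ and of~$R$.
The transformation with parameters $(T,C)$ multiplies $\tau$ by~$T_t$ and the parameter functions in~$\mathfrak g_j$, $j\geqslant1$, by $C^jT_t^{h_j}$,
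the results being regarded as functions of~$\tilde t$.
The transformations~\eqref{eq:G} with $T=t$ and $C=1$ are compositions of flows of elements of the nilpotent ideal~$\mathfrak n$.
So each element of~$G$ acts on~$\mathfrak g$ as an element of~$G_0$ followed by $\ee^{\ad N}$ for some $N\in\mathfrak n$.

\section{Classification of one- and two-dimensional subalgebras}\label{sec:Subalgebras}

As in~\cite{VBP}, we work near a generic value of~$t$.
Thus each function that occurs is either identically zero or nowhere zero,
and basis elements stay independent when the $t$-interval is shrunk.
A list of families is called \emph{complete} if
every subalgebra of the given dimension is $G$-equivalent to a listed one,
members of different families are inequivalent,
and so are distinct members of a family with only constant parameters.
We keep the numbering of~\cite{VBP}. In both lists,
\[
\lambda\in\mathbb R,\quad \delta,\delta'\in\{0,1\},\quad \mu,\nu\in[-1,1],\quad \mu\ne0,
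\]
and $\rho\ne0$, $\alpha$, $\beta$, $\gamma$, $\sigma$ are functions of~$t$ for which the displayed fields are linearly independent.

We sort subalgebras by their projections to~$\mathfrak g_0$, as is usual for semidirect sums~\cite{PWZ},
and normalize degree by degree, as in the theory of normal forms.
This replaces the table of adjoint actions and the explicit stabilizers used in~\cite{VBP}.
The \emph{leading term} of $Q\in\mathfrak g$ is its nonzero component~$Q_i\in\mathfrak g_i$ of lowest degree.
For $N\in\mathfrak g_j$, $j\geqslant1$, the map $\ee^{\ad N}$ adds $[N,Q_i]$ to~$Q_{i+j}$ and fixes the lower components of~$Q$.
Taking $j=1,2,3$ in turn, we obtain the following rule:
\begin{gather}\label{eq:Rule}
\mbox{the leading term is preserved, and $Q_{i+j}$ can be reduced modulo $[Q_i,\mathfrak g_j]$.}
\end{gather}

\begin{lemma}\label{lem:1D}
The following list of one-dimensional subalgebras of~$\mathfrak g$ is complete:
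\begin{gather*}
\mathfrak s_{1.1}=\langle H_\delta\rangle,\quad
\mathfrak s_{1.2}=\langle D^{\rm s}\rangle,\quad
\mathfrak s_{1.3}=\langle P(1,\rho)\rangle,\quad
\mathfrak s_{1.4}=\langle P(1,0)+R(0,\beta)\rangle,\\
\mathfrak s_{1.5}=\langle R(1,\beta)\rangle,\quad
\mathfrak s_{1.6}=\langle Z(t)\rangle,\quad
\mathfrak s_{1.7}=\langle Z(1)\rangle.
\end{gather*}
\end{lemma}

\begin{proof}
Up to~$G_0$ and a constant factor, the leading term~$Q_i$ is of exactly one of the types
$H_0$, $H_1$, $D^{\rm s}$, $P(1,\rho)$, $P(1,0)$, $R(1,\beta)$, $Z(t)$, $Z(1)$.
Since linear ordinary differential equations are solvable, $[Q_i,\mathfrak g_j]=\mathfrak g_{i+j}$ for $1\leqslant j\leqslant3-i$,
with the single exception $[P(1,0),\mathfrak g_1]=\{R(\alpha,0)\}$.
Now apply~\eqref{eq:Rule}.
\end{proof}

\begin{lemma}\label{lem:2D}
The following list of two-dimensional subalgebras of~$\mathfrak g$ is complete:
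{\small
\begin{alignat*}{2}
&\mathfrak s_{2.1}=\langle H_0,\,D^t(t)+\lambda D^{\rm s}\rangle,&&
 \mathfrak s_{2.2}=\langle H_0,\,D^t(t)-\tfrac13D^{\rm s}+P(1,\nu)\rangle,\\
&\mathfrak s_{2.3}=\langle H_0,\,D^t(t)+\tfrac16D^{\rm s}+R(1,\nu)\rangle,&&
 \mathfrak s_{2.4}=\langle H_0,\,D^t(t)+Z(1)\rangle,\\
&\mathfrak s_{2.5}=\langle H_\lambda,\,\ee^{(\lambda-1)t}\cdot P(1,\mu)\rangle,&&
 \mathfrak s_{2.6}=\langle H_\lambda,\,P(\ee^{(\lambda-1)t},0)+\delta R(0,\ee^{(2\lambda-1)t})\rangle,\\
&\mathfrak s_{2.7}=\langle H_\lambda,\,\ee^{(2\lambda-1)t}\cdot R(1,\nu)\rangle,&&
 \mathfrak s_{2.8}=\langle H_\lambda,\,Z(\ee^{(3\lambda-1)t})\rangle,\\
&\mathfrak s_{2.9}=\langle D^{\rm s},\,P(1,\gamma)\rangle,&&
 \mathfrak s_{2.10}=\langle D^{\rm s},\,R(1,\beta)\rangle,\\
&\mathfrak s_{2.11}=\langle D^{\rm s},\,Z(t)\rangle,&&
 \mathfrak s_{2.12}=\langle D^{\rm s},\,Z(1)\rangle,\\
&\mathfrak s_{2.13}=\langle D^{\rm s},\,H_0\rangle,&&
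 \mathfrak s_{2.14}=\langle H_\delta,\,\ee^{\delta t}\cdot P(1,\nu)+\delta'R(0,\ee^{2\delta t})\rangle,\\
&\mathfrak s_{2.15}=\langle H_\delta,\,\ee^{2\delta t}\cdot R(1,\nu)\rangle,&&
 \mathfrak s_{2.16}=\langle H_\delta,\,Z(\ee^{3\delta t})\rangle,\\
&\mathfrak s_{2.17}=\langle P(1,0)+R(0,\beta),\,P(0,\rho)+R(\rho\beta,0)\rangle,\quad&&
 \mathfrak s_{2.18}=\langle P(1,\rho),\,R(-\rho\beta,\beta)+Z(\sigma)\rangle,\\
&\mathfrak s_{2.19}=\langle P(1,0)+R(0,\beta),\,R(0,\gamma)\rangle,&&
 \mathfrak s_{2.20}=\langle P(1,0)+R(0,\beta),\,Z(\sigma)\rangle,\\
&\mathfrak s_{2.21}=\langle R(1,\beta),\,R(\alpha,\gamma)\rangle_{\gamma\ne\alpha\beta},&&
 \mathfrak s_{2.22}=\langle R(1,\beta),\,R(\alpha,\alpha\beta)+Z(\sigma)\rangle_{\alpha_t\ne0},\\
&\mathfrak s_{2.23}=\langle R(1,\beta),\,Z(\sigma)\rangle,&&
 \mathfrak s_{2.24}=\langle Z(t),\,Z(\sigma)\rangle_{\sigma_{tt}\ne0},\\
&\mathfrak s_{2.25}=\langle Z(1),\,Z(\sigma)\rangle.&&
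\end{alignat*}}
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the projection of $\mathfrak s=\langle Q^1,Q^2\rangle$ to~$\mathfrak g_0$.
The following four cases are $G$-invariant.

\medskip\noindent{\bf I.} $D^{\rm s}\in\mathfrak p$.
By~\eqref{eq:Rule} we may assume that $D^{\rm s}\in\mathfrak s$.
Then $\mathfrak s$ is invariant under $\ad D^{\rm s}$, so the second basis element can be chosen homogeneous.
Normalizing it by~$G_0$ as in Lemma~\ref{lem:1D} gives exactly one of the families $\mathfrak s_{2.9}$--$\mathfrak s_{2.13}$.

\medskip\noindent{\bf II.} $D^{\rm s}\notin\mathfrak p$ and $\dim\mathfrak p=2$.
The $t$-components of~$Q^1$ and~$Q^2$ are linearly independent vector fields on the line, so they do not commute.
Choose the basis with $[Q^1,Q^2]=Q^1$.
Then $Q^1$ has no $D^{\rm s}$-component and can be reduced to~$H_0$.
The commutation relation gives $Q^2=D^t(t)+\lambda D^{\rm s}+\hat N$ modulo~$Q^1$, with $\hat N\in\mathfrak n$ and $\hat N'=0$.

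A map $\ee^{\ad N}$ preserves the derived algebra $\langle H_0\rangle$ exactly when $N'=0$.
On such fields of degree~$j$, the leading term of~$Q^2$ acts as the scalar $-(h_j+j\lambda)$.
This scalar vanishes only for $(j,\lambda)=(1,-\frac13),(2,\frac16),(3,0)$.
Hence all components of~$\hat N$ can be removed, except the one of degree~$j$ in these three cases.
No $\ee^{\ad N}$ changes that component without creating a lower one.
The stabilizer of~$\mathfrak p$ in~$G_0$, in which $T$ is affine, multiplies it by arbitrary nonzero constants and permutes its arguments.
Since $\lambda$ is an invariant, we obtain $\mathfrak s_{2.1}$--$\mathfrak s_{2.4}$ without repetitions.

\medskip\noindent{\bf III.} $D^{\rm s}\notin\mathfrak p$ and $\dim\mathfrak p=1$.
We may assume that $\mathfrak s=\langle H_\lambda,Q\rangle$ with $Q\in\mathfrak n$ and $[H_\lambda,Q]=\kappa Q$.
The pair $(\lambda,\kappa)$ is an invariant up to a common nonzero factor.
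Rescaling~$t$ gives either $\kappa=-1$, or $\kappa=0$ and $\lambda\in\{0,1\}$.
The $\kappa$-eigenspace $E_\kappa$ of $\ad H_\lambda$ in~$\mathfrak n$ consists of the fields
\[
(p;r;s):=\ee^{(\lambda+\kappa)t}\cdot P(p_1,p_2)+\ee^{(2\lambda+\kappa)t}\cdot R(r_1,r_2)+Z(s\ee^{(3\lambda+\kappa)t}),
\quad p,r\in\mathbb R^2,\ s\in\mathbb R.
\]
For $Q=(p;r;s)\in E_\kappa$ and $N=(b;d;0)\in E_0$, we have $[H_\lambda,N]=0$ and
\[
[Q,N]=(0;\,\kappa p_1b_1,\kappa p_2b_2;\,p_1d_1+p_2d_2-r_1b_1-r_2b_2)\in E_\kappa.
\]
So $r_i$ can be removed if $\kappa p_i\ne0$, and $s$ can be removed if $(p,r)\ne0$.

For $\kappa=0$ there is one more operation.
With $N=\varepsilon t\cdot Q$, the map $\ee^{\ad N}$ sends $H_\lambda+\varepsilon Q$ to $H_\lambda$ plus terms of degree at least two.
Removing these terms by~\eqref{eq:Rule} affects the image of~$Q$ only in degree three.
The net effect on~$r$ is the shift by $\varepsilon(p_1^2,p_2^2)$, which removes~$r_1$ if $p_1\ne0$.

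No other shifts of~$r$ are possible.
Indeed, $H_\lambda\in\ee^{\ad N}\mathfrak s$ implies $[H_\lambda,N_1]\in\langle Q_1\rangle$ for the components of degree one.
Hence $N_1\in E_0+\langle Q_1\rangle$ if $\kappa\ne0$, and $N_1\in E_0+\langle t\cdot Q_1\rangle$ if $\kappa=0$.
Finally, $\mathscr J$ permutes the indices $1$ and~$2$,
while the other elements of~$G_0$ preserving~$\mathfrak p$, together with rescalings of~$Q$,
multiply $p$ and~$r$ by arbitrary nonzero scalars.
This gives, without repetitions, $\mathfrak s_{2.5}$--$\mathfrak s_{2.8}$ for $\kappa=-1$
and $\mathfrak s_{2.14}$--$\mathfrak s_{2.16}$ for $\kappa=0$.

\medskip\noindent{\bf IV.} $\mathfrak p=0$.
Then $\mathfrak s$ is nilpotent and hence abelian.
For $Q^i=P(\chi^i,\rho^i)+R(\alpha^i,\beta^i)+Z(\sigma^i)$, this means that
$\chi^1$, $\chi^2$ are linearly dependent, so are $\rho^1$, $\rho^2$, and
\begin{gather}\label{eq:Abelian}
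\chi^1\alpha^2+\rho^1\beta^2=\chi^2\alpha^1+\rho^2\beta^1.
\end{gather}
Let $l$ be the dimension of the projection of~$\mathfrak s$ to~$\mathfrak g_1$.

If $l=2$, the leading terms can be taken to be $P(1,0)$ and $P(0,\rho)$.
Rule~\eqref{eq:Rule} applies to the two basis elements independently, through the first and the second arguments of~$N$.
It removes $\alpha^1$ and~$\beta^2$, and then $\sigma^1$ and~$\sigma^2$.
With~\eqref{eq:Abelian}, this gives~$\mathfrak s_{2.17}$.

If $l=1$, take $Q^1$ as in $\mathfrak s_{1.3}$ or $\mathfrak s_{1.4}$, and $\chi^2=\rho^2=0$.
By~\eqref{eq:Abelian}, $\alpha^2=-\rho^1\beta^2$.
This is $\mathfrak s_{2.18}$ if $\rho^1\ne0$, and $\mathfrak s_{2.20}$ if $\rho^1=\beta^2=0$.
Otherwise a field $N=P(0,\hat\rho)$ removes~$\sigma^2$, and a field from~$\mathfrak g_2$ restores $\sigma^1=0$, which gives~$\mathfrak s_{2.19}$.

If $l=0$, consider the matrix with rows $(\alpha^i,\beta^i)$.
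If it is nonzero, take $Q^1=R(1,\beta)$.
In rank two, a field $N\in\mathfrak g_1$ makes $\sigma^1=\sigma^2=0$, which gives~$\mathfrak s_{2.21}$.
In rank one, the second row is $(\alpha,\alpha\beta)$, and we get $\mathfrak s_{2.22}$ if $\alpha_t\ne0$ and $\mathfrak s_{2.23}$ otherwise.
In rank zero, we get $\mathfrak s_{2.25}$ if $Z(1)\in\mathfrak s$ and $\mathfrak s_{2.24}$ otherwise.

The families in case IV are distinguished by $G_0$-invariant properties of the leading terms of their elements, so they are mutually inequivalent.
\end{proof}

\section{Conclusion}

The point and contact symmetries of the equation~\eqref{eq:dN} are determined by two identities.
The proportionality~\eqref{eq:S} of symbols leaves only the transformations \eqref{eq:XY}, \eqref{eq:U}.
The equality $\tilde\Omega=k\Omega$ then selects the symmetries among them and verifies them at the same time.
The discrete symmetries need no separate search: they are the signs of $T_t$ and~$C$ and the interchange of the two tangents at the node.
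The order of the computations in~\cite{BPV} is thus reversed, with the Lie invariance algebra derived from the pseudogroup.

The argument uses the fact that the symbol of~\eqref{eq:dN} contains $u_{xx}$, $u_{xy}$ and~$u_{yy}$.
The dispersive Nizhnik equation considered in~\cite{VBP26} has a constant symbol,
so its lower-order terms would have to be examined as well.

\begin{thebibliography}{99}\small\itemsep=0ex

\bibitem{BPV}
Boyko V.M., Popovych R.O. and Vinnichenko O.O.,
Point- and contact-symmetry pseudogroups of dispersionless Nizhnik equation,
{\it Commun. Nonlinear Sci. Numer. Simul.} {\bf 132} (2024), 107915, arXiv:2211.09759.

\bibitem{FK}
Ferapontov E.V. and Kruglikov B.,
Dispersionless integrable systems in 3D and Einstein--Weyl geometry,
{\it J.~Differential Geom.} {\bf 97} (2014), 215--254, arXiv:1208.2728.

\bibitem{HN}
Huard B. and Novikov V.,
On classification of integrable Davey--Stewartson type equations,
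{\it J.~Phys.~A} {\bf 46} (2013), 275202, arXiv:1302.7006.

\bibitem{Hydon}
Hydon P.E.,
How to construct the discrete symmetries of partial differential equations,
{\it European J. Appl. Math.} {\bf 11} (2000), 515--527.

\bibitem{KS}
Kingston J.G. and Sophocleous C.,
On form-preserving point transformations of partial differential equations,
{\it J.~Phys.~A} {\bf 31} (1998), 1597--1619.

\bibitem{MP}
Maltseva D.S. and Popovych R.O.,
Point-symmetry pseudogroup, Lie reductions and exact solutions of Boiti--Leon--Pempinelli system,
{\it Phys.~D} {\bf 460} (2024), 134081.

\bibitem{MC}
Morozov O.I. and Chang J.-H.,
The dispersionless Veselov--Novikov equation: symmetries, exact solutions, and conservation laws,
{\it Anal. Math. Phys.} {\bf 11} (2021), 126.

\bibitem{PWZ}
Patera J., Winternitz P. and Zassenhaus H.,
Continuous subgroups of the fundamental groups of physics.~I. General method and the Poincar\'e group,
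{\it J.~Math. Phys.} {\bf 16} (1975), 1597--1614.

\bibitem{Pavlov}
Pavlov M.V.,
Modified dispersionless Veselov--Novikov equations and corresponding hydrodynamic chains,
2006, arXiv:nlin/0611022.

\bibitem{VBP}
Vinnichenko O.O., Boyko V.M. and Popovych R.O.,
Lie reductions and exact solutions of dispersionless Nizhnik equation,
{\it Anal. Math. Phys.} {\bf 14} (2024), 82, arXiv:2308.03744.

\bibitem{VBP26}
Vinnichenko O.O., Boyko V.M. and Popovych R.O.,
Lie and point symmetries of Nyzhnyk models,
2026, arXiv:2609.29353.

\end{thebibliography}

\end{document}
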